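\documentclass[12pt]{article}
\begin{document}
\title{The problem of Saks and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Eremenko's theorem, which answers Problem 184 of the Scottish Book,
is proved by a single comparison with an explicit function.

2020 MSC 31A05. Keywords: subharmonic functions, maximum principle.
\end{abstract}

In 1940 Saks offered a kilo of bacon for an answer to this question
\cite[Problem 184]{S}:
\vspace{.1in}

\noindent
{\em If the derivatives $u_{xx}$ and $u_{yy}$ of a subharmonic function
exist at every point, must their sum be non-negative?}
\vspace{.1in}

Eremenko \cite{E} showed that it must, by proving the theorem below.
His argument passes to a limit of rescaled functions, using
compactness of subharmonic functions in $L^1_{\mathrm{loc}}$,
and ends with an inequality for the Phragm\'en--Lindel\"of indicator.
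We need only the maximum principle and the mean value inequality.
\vspace{.1in}

\noindent
{\bf Theorem} (Eremenko).
{\em Suppose that $u$ is subharmonic near the origin of the plane,
that $u_x(x,0)$ and $u_y(0,y)$ exist for small $x$ and $y$,
and that $u_{xx}(0,0)$ and $u_{yy}(0,0)$ exist. Then
$$u_{xx}(0,0)+u_{yy}(0,0)\geq 0.$$
}

{\em Proof.}
Suppose that the sum is negative. Multiplying $u$ by a positive
constant, we make the sum equal to $-4$. Adding a harmonic polynomial
$a+bx+cy+d(x^2-y^2)$, we get $u=u_x=u_y=0$ and $u_{xx}=u_{yy}=-2$
at the origin. Put $z=x+iy$ and $r=|z|$. Taylor's formula in one variable
gives $u=-r^2+o(r^2)$ on the axes. Since $\pi/4<1$, there is $R>0$ such that
$u$ is subharmonic in a neighborhood of the disk $r\leq R$, and
\begin{equation}\label{axes}
u(0)=0,\qquad u<-\frac{\pi}{4}r^2\quad\mbox{on the axes for }0<r\leq R.
\end{equation}

In each closed quadrant, let $\theta\in[-\pi/4,\pi/4]$ be the polar angle
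{\em measured from the bisector of that quadrant}.
For $0<\rho<R$ define
$$h(z)=r^2\left(\log\frac{r}{\rho}\,\cos2\theta-\theta\sin2\theta\right),
\qquad h(0)=0.$$
This is the real part of $\zeta^2\log(\zeta/\rho)$, where
$\zeta=re^{i\theta}$ is a rotation of $z$. So $h$ is harmonic inside
each quadrant and continuous on its closure.
On the axes $h=-\pi r^2/4$ for every $\rho$, hence $u\leq h$
there for $r\leq R$.

Next we choose $\rho$ so that $u\leq h$ on the circle $r=R$.
On this circle $h\geq-\pi R^2/4$, so only the set
$$K=\{z:\ |z|=R,\ u(z)\geq-\pi R^2/4\}$$
needs attention. By upper semicontinuity, $K$ is compact and $u$ is bounded
above on it. By (\ref{axes}), $K$ misses the axes, so $\cos2\theta$
has a positive lower bound on $K$. Thus $h\to+\infty$ uniformly on $K$
as $\rho\to0$, and any sufficiently small $\rho$ will do.

The maximum principle for $u-h$ in the four quarter-disks now gives
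$u\leq h$ for $r\leq R$. In particular,
$$u\leq-\rho^2\,\theta\sin2\theta\quad\mbox{on the circle }r=\rho.$$
The right side is negative except at four points. So the mean of $u$
over this circle is less than $0=u(0)$, which is impossible for a
subharmonic function. The Theorem is proved.
\vspace{.1in}

The derivatives served only to obtain (\ref{axes}); the rest of the proof
shows that no subharmonic function satisfies (\ref{axes}).
This also gives the corollary stated in \cite{E}.
\vspace{.1in}

\noindent
{\em Corollary.} If $u$ is subharmonic near $0$ and $u(0)=0$, then
$$\limsup_{x\to0}\frac{u(x,0)}{|x|}\geq0.$$

Otherwise $u(x,0)\leq-\epsilon|x|$ for some $\epsilon>0$ and all small $x$.
As $z^2$ is real on both axes, the subharmonic function $u(z^2)/\epsilon$
would satisfy~(\ref{axes}).
\vspace{.1in}

\noindent
{\em Remark.} The addition of a harmonic polynomial and the idea of
comparing in each quadrant are taken from \cite{E}.
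The majorant used there is, in our notation, $Cr^2\cos2\theta$.
It vanishes on the axes and yields the bound $u\leq Cr^2$, from which
the rescaling argument starts.
The majorant $h$ keeps the negative values on the axes. As a result,
the constant $C$ is replaced by $\log(r/\rho)$, which falls to zero at a
positive radius, and the proof ends with the comparison.
The function $\zeta^2\log\zeta$ itself is classical: it describes the
singularity of solutions of the Dirichlet problem at a right angle,
see \cite{W,G}. No result of that theory is used here.

\begin{thebibliography}{9}
\bibitem{E} A. Eremenko, A problem of Stanis\l{}aw Saks,
arXiv:1911.09530 (2019).
\bibitem{G} P. Grisvard, Elliptic problems in nonsmooth domains,
Pitman, Boston, 1985.
\bibitem{S} R. D. Mauldin (ed.), The Scottish Book,
Birkh\"auser, Boston, 1981.
\bibitem{W} W. Wasow, Asymptotic development of the solution of
Dirichlet's problem at analytic corners,
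Duke Math. J. 24 (1957), 47--56.
\end{thebibliography}
\end{document}
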